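\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{a4}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GF}{\mathrm{GF}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\GO}{\mathrm{GO}}\newcommand{\G}{\mathrm{G}}
\newcommand{\Alt}{\mathrm{Alt}}\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\Q}{\mathrm{Q}}\newcommand{\Co}{\mathrm{Co}}\newcommand{\McL}{\mathrm{McL}}
\newcommand{\M}{\mathrm{M}}\newcommand{\Syl}{\mathrm{Syl}}
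\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}

\begin{document}

\title[Groups with a large extraspecial $3$-subgroup]{An identification theorem for groups with a large extraspecial $3$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the groups $\PSp_{2n+2}(3)$ and $\PSU_{n+2}(3)$ with $n\ge2$, $\PSU_6(2)$, $\McL$, $\Co_1$, $\Co_2$ and $\Co_3$ from a large extraspecial $3$-subgroup and the fusion of its centre. No assumption is made about the group of automorphisms induced on the extraspecial group.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to remove the structural hypotheses from a family of $3$-local identification theorems. Suppose that $Z$ is a subgroup of prime order $p$ in a finite group $G$, put $H=C_G(Z)$, and assume that $Q=F^*(H)$ is an extraspecial $p$-group. Then $Z=Z(Q)$, and $Q$ is a \emph{large} subgroup of $G$ in the sense of Meierfrankenfeld, Stellmacher and Stroth \cite{MSS}. For $p=2$, Aschbacher \cite{Aextra} dealt with the groups in which $Z$ is weakly closed in $Q$, and was led to $\PSU_m(2)$ and $\Co_2$.

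For $p=3$ the corresponding groups have been approached one at a time, with $|Q|=3^5$ and with much of $H/Q$ prescribed. Extending work of Parker \cite{Parker}, Parker and Stroth \cite{PS} proved that $F^*(G)\cong\PSU_6(2)$ if $H/Q$ has a normal subgroup $\Q_8\times\Q_8$ and $Z$ is weakly closed in $Q$ but not in $H$. Parker and Rowley \cite{PR} obtained $\Co_2$ when $H/Q$ has shape $2^{1+4}.\Alt(5)$. The identifications of $\McL$ in \cite{McL}, of $\Co_3$ in \cite{KPR} and of $\Co_1$ in \cite{Sal} prescribe a second $3$-local subgroup as well, and Oliver \cite{Oliver} starts from this second subgroup. The fusion systems on the Sylow $3$-subgroups of $\McL$ and $\Co_1$ are determined in \cite{BFM, vB}. We prescribe neither $H/Q$ nor the order of $Q$.

\begin{theorem}\label{Main}
Let $G$ be a finite group, $Z\le G$ have order $3$ and $H=C_G(Z)$. Assume that $Q=F^*(H)$ is extraspecial of order $3^{1+2n}$ with $n\ge2$, and that $Z$ is weakly closed in $Q$ but not in $H$ with respect to $G$. Then either
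\begin{enumerate}
\item $F^*(G)\cong\PSp_{2n+2}(3)$ or $\PSU_{n+2}(3)$; or
\item $n=2$ and $F^*(G)\cong\PSU_6(2)$, $\McL$, $\Co_1$, $\Co_2$ or $\Co_3$.
\end{enumerate}
\end{theorem}

All the listed groups occur. The restriction $n\ge2$ is needed: if $\Lambda$ is the root lattice of type $\mathrm E_6$, $W$ is its Weyl group and $r\ne3$ is a prime, then $(\Lambda/r\Lambda){:}W$ satisfies the other hypotheses with $n=1$.

Results of this kind are meant for use within a proof of the classification of the finite simple groups, so we say exactly what is assumed. Most of our work goes into the next theorem. Its proof calls on the identifications mentioned above, but makes no appeal to the classification.

\begin{theorem}\label{Local}
Under the hypothesis of Theorem~\ref{Main}, either conclusion {\rm(ii)} of that theorem holds or, as a group of symplectic transformations of $Q/Z$, we have $H/Q=\Sp_{2n}(3)$ or $\SU_n(3)\le H/Q\le\GU_n(3).2$.
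\end{theorem}

To pass from Theorem~\ref{Local} to Theorem~\ref{Main} we need the composition factors of the centralizers of involutions and of non-trivial $3$-subgroups to be known simple groups. We have not been able to dispense with this. It is, however, available in a minimal counterexample to the classification, and at no point is $F^*(G)$ assumed to be known. If the classification is applied to $G$ itself, then the remaining odd primes are quickly settled.

\begin{theorem}\label{Odd}
Suppose that the hypothesis of Theorem~\ref{Main} holds with a prime $p\ge5$ in place of $3$. Then $F^*(G)\cong\PSp_{2n+2}(p)$ or $\PSU_{n+2}(p)$.
\end{theorem}

The article is arranged as follows. Section~2 contains the results that we quote. In Section~3 we consider a conjugate $X=Z^g\ne Z$ in $H$ and use the Chevalley--Warning Theorem to show that $|Q\cap Q^g|\le9$. We say that $X$ is close to $Z$ if $[Q/Z,X]$ is the image of $Q\cap Q^g$. Not every $X$ need be close to $Z$, as $\Co_1$ and $\Co_3$ show, and the central step, taken in Section~4, is to prove that some $X$ is. In Section~5 this determines $H/Q$ unless $n=2$ and $|Q\cap Q^g|=9$. That case is the subject of Section~6, where the five exceptional groups appear. In Section~7 we produce a classical involution in the remaining groups, and Section~8 completes the proofs.

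Our notation is that of \cite{Gorenstein, GLS3}, with Atlas \cite{Atlas} conventions for extensions. All groups are finite.

\section{Preliminaries}

We use without further reference coprime action, Thompson's $P\times Q$-Lemma \cite[Theorem 5.3.4]{Gorenstein} and Gleason's Lemma: a permutation group is transitive if, for a fixed prime $p$, each point is the only fixed point of some $p$-subgroup. The earlier identifications are needed in the following special cases.

\begin{theorem}\label{known}
Suppose that the hypothesis of Theorem~\ref{Main} holds, $Q\cong3^{1+4}_+$, $O_{3'}(G)=1$ and $S\in\Syl_3(H)$.
\begin{enumerate}
\item If $H/Q$ has a normal subgroup $\Q_8\times\Q_8$, then $F^*(G)\cong\PSU_6(2)$.
\item If $H/Q$ has shape $2^{1+4}_-.\Alt(5)$, then $G\cong\Co_2$.
\item If $O^{3'}(N_G(Z))/Q\cong\SL_2(5)$ and $S$ has an elementary abelian subgroup $J$ of order $3^4$ with $O^{3'}(N_G(J))/J\cong\Alt(6)$, then $F^*(G)\cong\McL$.
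\item Let $E=C_G(E)\le S$ be elementary abelian and not strongly closed in $S$. If $|E|=3^5$ and $N_G(E)/E\cong2\times\M_{11}$, then $G\cong\Co_3$. If $|E|=3^6$ and $N_G(E)/E$ is the double cover of $\M_{12}$, then $G\cong\Co_1$.
\end{enumerate}
\end{theorem}

\begin{proof} See \cite[Theorem 1.2]{PS}, \cite[Theorem 1.1]{PR}, \cite[Theorem 1.1]{McL} and \cite[Theorems 6.1 and 6.2]{Oliver}. Part (iv) rests on \cite{KPR,Sal}.
\end{proof}

The rest of this section is not used until Section~7.

\begin{theorem}\label{2local}
Suppose that $F^*(G)$ is simple and $t\in F^*(G)$ is an involution.
\begin{enumerate}
\item If $t$ lies in a subnormal subgroup of $C_G(t)$ isomorphic to $\SL_2(3)$ or to the double cover of $\Alt(7)$, then $F^*(G)$ is of Lie type in odd characteristic or is $\M_{11}$.
\item If $F^*(C_{F^*(G)}(t))\cong4\circ2^{1+4}_+$ or $2^{1+6}_+$, then $F^*(G)$ is $\mathrm{HS}$, $\PSL_5(2)$, $\M_{24}$ or $\mathrm{He}$. In particular, $9$ does not divide $|C_{F^*(G)}(t)|$.
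\end{enumerate}
\end{theorem}

\begin{proof} Part (i) is contained in Aschbacher's Classical Involution Theorem \cite[Corollary III]{Aclass}, and (ii) in the determination of the groups of $\GF(2)$-type \cite[Chapter 7]{ALSS}.
\end{proof}

\begin{lemma}\label{Kfacts}
Let $I$ be a known non-abelian simple group and $T\in\Syl_3(I)$.
\begin{enumerate}
\item If $Y\le\mathrm{Aut}(I)$ has order $3$ and is strongly closed in $IY$, then $Y\le I$. Furthermore, either $T$ is cyclic or $I$ is $\PSU_3(3)$, $\mathrm J_2$ or $\G_2(q)$ with $3\nmid q$, and then $C_I(Y)$ is $3^{1+2}_+{:}4$, $3.\Alt(6)$ or $\SL_3^\pm(q)$ respectively.
\item If $T\ne1$ is elementary abelian, then $N_I(T)$ is irreducible on $T$.
\item If $T$ is non-abelian of order $3^4$, then $T$ has no proper non-trivial strongly closed subgroup.
\item {\rm(The $Z_3^*$-Theorem)} If $K$ has known composition factors and $y\in K$ has order $3$ and commutes with none of its other conjugates, then $y$ is central modulo $O_{3'}(K)$.
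\end{enumerate}
\end{lemma}

\begin{proof} For (i), (ii) and (iv) see \cite[Section 7.8]{GLS3} or \cite[Section 2]{FF}. By \cite[Theorem 1.2]{FF} a counterexample to (iii) is one of $\PSU_3(3^a)$, ${}^2\G_2(3^a)$, $\G_2(q)$ with $3\nmid q$, $\mathrm J_2$ or $\mathrm J_3$, and none of these has $|T|=3^4$.
\end{proof}

We recall that a regular semisimple element of an adjoint algebraic group has order at least the Coxeter number. So regular semisimple elements of order $3$ occur only in types $\mathrm A_1$ and $\mathrm A_2$.

\begin{lemma}\label{Lie}
Suppose that the hypothesis of Theorem~\ref{Main} holds with an odd prime $p$ in place of $3$, and that $O_{p'}(G)=1$. Then $L=F^*(G)$ is simple, contains $Z$ and is not an alternating group. If $L$ is of Lie type in characteristic $r$ and $(p,r)\ne(3,2)$, then $L\cong\PSp_{2n+2}(p)$ or $\PSU_{n+2}(p)$.
\end{lemma}

\begin{proof}
Let $Z=\langle z\rangle$ and $S\in\Syl_p(H)$. Then $Z(S)=Z$ and so $S\in\Syl_p(G)$. Hence every minimal normal subgroup of $G$ contains $Z$. It is not a $p$-group, for otherwise $Q$ would contain every conjugate of $Z$. So $L=L_1\times\dots\times L_k$ with simple factors permuted transitively by $S$. The projections $z_1,\dots,z_k$ of $z$ generate a normal $p$-subgroup of $H$. Thus $z_1\in Q$ and $z_1^{-1}z_1^q\in Z$ for $q\in Q$. As $q$ has odd order, this forces $z_1^q=z_1$. Therefore $z_1\in Z$ and $k=1$. If $L$ is alternating, the same argument applied to the cycles of $z$ shows that $z$ is a $p$-cycle. Then $Z$ is a direct factor of $H$, contrary to $Z=Q'$.

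Suppose that $r=p$ and put $U=S\cap L$. If $L$ is ${}^2\G_2(q)$, or if $L$ is $\G_2(3^a)$ and $z$ is not a root element, then $C_L(z)=U$ has class at least $3$, whereas $O_p(C_L(z))\le Q$. So we may take $z$ to be a long root element, and $Q\cap L$ is the unipotent radical of the normalizer of its root subgroup. If the long roots contain a subsystem of type $\mathrm A_2$, then $Q\cap L$ contains a second long root subgroup, contrary to weak closure. Hence $L$ is symplectic or unitary over $\GF(q)$. If $L\cong\PSL_2(q)$, then $Q$ has an abelian subgroup of index at most $p$, contrary to $n\ge2$. Otherwise $(Q\cap L)'$ has order $q$. Thus $q=p$, $Q\le L$ and the claim follows.

Suppose that $r\ne p$. As $|S|\ge p^5$, $L$ is not one of $\Sp_4(2)'$, $\G_2(2)'$, ${}^2\G_2(3)'$ and ${}^2\mathrm F_4(2)'$. We use \cite[Theorem 4.2.2]{GLS3}. If $z$ is not regular, then $H$ has a subnormal subgroup $K$ of Lie type in characteristic $r$, and $F^*(K)$ is a $p$-group. This leaves only $p=5$ and $K\cong{}^2\mathrm B_2(2)$. But then an involution of $K$ has a $1$-dimensional commutator on the symplectic space $Q/Z$, which is impossible. So $z$ is regular, and $p$ is at least the Coxeter number. In particular triality is not involved, and the group $Q_1$ of inner-diagonal automorphisms in $Q$ has index at most $p$. Let $T$ be the maximal torus of the adjoint algebraic group which contains $z$. As $Q_1$ is non-abelian, there exists $g\in Q_1\setminus T$. Then $p$ divides the order of the fundamental group. So the type is $\mathrm A_{p-1}$, $g$ acts on $T$ as a $p$-cycle, and $|C_T(g)|=p$. Since $[Q\cap T,g]\le Z$, we get $|Q\cap T|\le p^2$ and $|Q|\le p^4$, a contradiction.
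\end{proof}

\section{Commuting conjugates of $Z$}

From here until the end of Section~7 we assume the hypothesis of Theorem~\ref{Main}. Put $\Omega=Z^G$ and, for $Y\in\Omega$, set $H_Y=C_G(Y)$, $Q_Y=O_3(H_Y)$ and $V_Y=Q_Y/Y$. For $K\le G$, we write $\Omega\cap K$ for the set of members of $\Omega$ contained in $K$. Let $Z=\langle z\rangle$. We regard $V=Q/Z$ as a symplectic space by $[a,b]=z^{(a,b)}$. A tilde denotes images in $V$ and a bar denotes images in $\ov H=H/Q$. Thus $\ov H\le\Sp(V)$, $O_3(\ov H)=1$ and $[V,K]=C_V(K)^\perp$ for $K\le H$.

By a \emph{pair} we mean an ordered pair of distinct commuting members of $\Omega$. Pairs exist by hypothesis, and each is conjugate to one of the form $(Z,X)$. For such a pair we write $X=\langle x\rangle$ and
$$A=C_Q(X),\qquad B=C_{Q_X}(Z),\qquad D=Q\cap Q_X.$$
Let $N$ be the preimage of $C_V(X)$ in $Q$. Then $|N:A|\le3$, and we call the pair \emph{twisted} if $N\ne A$. Reversing a pair exchanges $A$ and $B$.

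\begin{lemma}\label{pair}
The following hold.
\begin{enumerate}
\item $D=A\cap B$ is elementary abelian, $D\cap Z=1$, $[A,B]\le D\le Z(AB)$ and $x^Q\cap xD=\{x\}$.
\item $[V,X,X]\le\wt A$.
\item If $(Z,X)$ is twisted, then $x^Q=x[Q,X]Z$, $\wt D\cap[V,X]=0$ and $|D|\le3$.
\item If $(Z,X)$ is untwisted, then $x^Q$ meets each coset of $Z$ at most once, $\wt D\le[V,X]$ and $|D|\le9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weak closure gives $Z\cap Q_X=X\cap Q=1$ and $x^Q\cap xD=\{x\}$. As $A$ normalizes $Q_X$ and $B$ normalizes $Q$, we have $[A,B]\le D$. Also $[D,A]\le Z\cap Q_X=1$, similarly $[D,B]=1$, and $\Phi(D)\le Z\cap X=1$. This is (i).

For $q\in Q$ put $w=qq^xq^{x^2}$. Then $\wt w=\wt q(x-1)^2$ and $w^x=w^q$. Since $(w,q)=(q^x,q)+(q,q^x)=0$, we get $w\in A$. This is (ii).

By (i), $\wt D\le\wt A^\perp$, and $[V,X]$ has index $|N:A|$ in $\wt A^\perp$. In the twisted case $|x^Q|=|[Q,X]Z|$, and (iii) follows from (i).

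In the untwisted case the first two assertions of (iv) are now clear. So for each $d\in D$ there is a unique $\varphi(d)\in\GF(3)$ such that
$$xdz^{\varphi(d)}=x^{q_d}\quad\text{for some }q_d\in Q.$$
The map $d\mapsto q_dA$ is a homomorphism, and calculating $x^{q_dq_e}$ gives
\begin{equation}\label{phi}
\varphi(de)=\varphi(d)+\varphi(e)+(d,q_e).
\end{equation}
Hence $\varphi$ is a polynomial function of degree at most $2$ on $D$. By (i) its only zero is $d=1$. The Chevalley--Warning Theorem yields $|D|\le9$.
\end{proof}

We keep the notation $\varphi$ and $q_d$ for untwisted pairs.

\begin{definition}
The pair $(Z,X)$ is \emph{close} if $[V,X]=\wt D$. Its \emph{type} is then $\delta=\dim\wt D\in\{1,2\}$.
\end{definition}

\begin{lemma}\label{close}
A close pair is untwisted, and $(Z,X)$ is close if and only if $A=C_Q(D)$. The reverse of a close pair is close. If $(Z,X)$ is not close, then $A$ and $B$ are abelian.
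\end{lemma}

\begin{proof}
If the pair is close or $A=C_Q(D)$, then $0\ne[V,X]\le\wt D$. So the pair is untwisted by Lemma~\ref{pair}(iii) and $\wt A=[V,X]^\perp$. This proves the first statement.

Suppose that $B$ is non-abelian, so $B'=X$. Let $A_1/A$ be the centralizer of $B$ in $C_Q(D)/A$. Then $[A_1,B,B]\le D\le Z(A_1B)$, and the Three Subgroup Lemma gives $[X,A_1]\le D$. By Lemma~\ref{pair}(i), $A_1=A$. Hence $A=C_Q(D)$ and $(Z,X)$ is close.

It remains to prove that $(X,Z)$ is close when $(Z,X)$ is. If $n>\delta$, then $A$ is non-abelian and the previous paragraph applies to $(X,Z)$. If $n=\delta=2$, then Lemma~\ref{pair}(iii) and (iv) give $DX/X\le[V_X,Z]\cap C_{V_X}(Z)$, and so $DX/X=[V_X,Z]$.
\end{proof}

For a close pair we set $J=XDZ$. This group is elementary abelian of order $3^{\delta+2}$ and is normalized by $Q$ and $Q_X$. For the groups treated in \cite{PR,PS}, the quadratic form in the next lemma is the one used there.

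\begin{lemma}\label{J}
Suppose that $(Z,X)$ is close. Then the following hold.
\begin{enumerate}
\item $([v,x],v)\ne0$ for all $v\in V\setminus\wt A$.
\item $\Omega\cap J=\{Z\}\cup X^Q$ is the set of singular points of a non-degenerate quadratic form of Witt index $1$, which $N_G(J)$ preserves up to sign. The group $\langle Q,Q_X\rangle$ induces $\Omega_3(3)\cong\Alt(4)$ or $\Omega_4^-(3)\cong\Alt(6)$ on $J$ and is $2$-transitive on $\Omega\cap J$.
\item A $3$-element of $N_G(J)$ which centralizes $DZ$ centralizes $J$.
\item If $(Z,Y)$ is an untwisted pair with $\ov Y=\ov X$, then $Y\in X^Q$.
\item $B$ centralizes $\wt D$, $\wt A/\wt D$ and $V/\wt A$. For $v\in V\setminus\wt A$, the map $b\mapsto[v,b]$ induces an isomorphism from $B/DX$ to $\wt A/\wt D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric form $(d,q_e)$ in \eqref{phi} is non-degenerate because $q_eA$ ranges over $Q/C_Q(D)$. Write $\varphi(d)=-(d,q_d)+\ell(d)$ with $\ell$ linear. If $\ell\ne0$, then both terms are non-zero for some $d$, and $\varphi$ vanishes at $d$ or $d^{-1}$. Hence $\ell=0$ and $\varphi$ is an anisotropic quadratic form. This gives (i), and shows that $\{Z\}\cup X^Q$ is the set of singular points of the form $x^adz^c\mapsto\varphi(d)-ac$.

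Any other member of $\Omega\cap J$ is $Q$-conjugate to $\langle xz\rangle$ or $\langle xz^{-1}\rangle$. For $d\ne1$ the element $xz^{-\varphi(d)}$ is conjugate to $xd\in Q_X\setminus X$. So there is no other member if $\delta=2$, while $|\Omega\cap J|\in\{4,7\}$ if $\delta=1$. In the latter case each $Y\in\Omega\cap J$ other than $Z$ has $C_Q(Y)=A$ non-abelian. So $(Z,Y)$ is close, and the associated group $Y[Q,Y]Z$ is $J$. Thus $Q_Y$ normalizes $J$ and fixes only $Y$ in $\Omega\cap J$. By Gleason's Lemma $|\Omega\cap J|$ divides $|\GL_3(3)|$ and so equals $4$. The singular points determine the form up to sign by \cite[Lemma 2.3]{PS}. As $Q$ and $Q_X$ induce distinct Sylow $3$-subgroups of the orthogonal group, (ii) holds. An element as in (iii) acts on $J$ like an element of $C_Q(D)=A$, so (iii) holds.

In (iv), $Y=\langle xa\rangle$ with $a\in Q$, and $a\in C_Q(A)=DZ$. So (iv) follows from (ii).

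The first part of (v) comes from Lemma~\ref{pair}(i) and $\wt A=\wt D^\perp$. Let $q\in Q\setminus A$. Then $B^q\le AB$, and $B\cap B^q\le Q_X\cap Q_{X^q}$, which has order $|D|$ by $2$-transitivity. Hence $BB^q=AB$, and every element of $A$ lies in $D[b,q]$ for some $b\in B$. The homomorphism in (v) is therefore onto, and the two groups have the same order.
\end{proof}

The final lemma of this section adapts \cite[Lemma 5.1]{PS}. Note that $J$ has the property required of $F$ when $\delta=2$.

\begin{lemma}\label{signal}
Suppose that $P$ is a $3$-subgroup of $G$, and that $F\le C_G(P)$ is a non-trivial elementary abelian $3$-group each of whose hyperplanes contains a member of $\Omega$. Then $O_{3'}(C_G(P))=1$.
\end{lemma}

\begin{proof}
The group $O=O_{3'}(C_G(P))$ is generated by the subgroups $C_O(Y)$ with $Y\in\Omega\cap F$. As $[C_O(Y),C_{Q_Y}(P)]\le O\cap Q_Y=1$, the $P\times Q$-Lemma shows that $C_O(Y)$ centralizes $Q_Y$. So $C_O(Y)=1$.
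\end{proof}

\section{The existence of a close pair}

In this section we suppose that no pair is close and derive a contradiction. By Lemma~\ref{close}, $A$ and $B$ are abelian for every pair.

\begin{lemma}\label{commute}
For every pair, $[A,B]=1$.
\end{lemma}

\begin{proof}
We may assume that $D\ne1$. If the pair is twisted, then $\wt A\le\wt A^\perp=[V,X]\oplus\wt D$. So $[\wt A,B]\le[V,X]\cap\wt D=0$ and $[A,B]\le Z\cap D=1$.

Suppose that the pair is untwisted. Then $\wt A\le[V,X]$. Let $a\in A$, $b\in B$ and $d=[a,b]=[a^{-1},b^{-1}]$, and choose $q\in Q$ with $x^q\in xaZ$. As $B$ normalizes the set $x^Q$, this set contains $x^qd$ and $x^{q^{-1}}d$. Conjugating by $q^{-1}$ and $q$, we see that it contains $xdz^{-(d,q)}$ and $xdz^{(d,q)}$. By Lemma~\ref{pair}(iv), $(d,q)=0$. So $xd\in x^Q$ and $d=1$.
\end{proof}

Let $3^{m+1}$ be the largest order of $B$ over all pairs, and note that $m\le n$. Take a pair attaining this order and $q\in Q\setminus A$ with $[q,B]\le A$. The abelian group $AB$ contains $B$ and $B^q$. So for the pair $(X,X^q)$ both centralizers have order $3^{m+1}$. We may therefore choose $(Z,X)$ with $|A|=|B|=3^{m+1}$ and, subject to this, with $|D|$ maximal.

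Put $E=AB$, $\wh E=E/D$, $A_Y=Q_Y\cap E$ and
$$\Gamma=\{Y\in\Omega\cap E\mid D\le A_Y,\ |A_Y|=3^{m+1}\}.$$
For distinct $Y,Y'\in\Gamma$ our choices give $A_Y=C_{Q_Y}(Y')$ and $A_Y\cap A_{Y'}=D$. Thus
\begin{equation}\label{spread}
\wh E=\wh A_Y\times\wh A_{Y'}.
\end{equation}
Let $P=N_{C_Q(D)}(E)$. Then $P/A$ acts semiregularly on $\Gamma\setminus\{Z\}$. By \eqref{spread}, for $q\in P\setminus A$ the map $b\mapsto[b,q]$ induces an isomorphism from $\wh B$ to $\wh A$. All this is symmetric in $Z$ and $X$.

The construction of $t$ in the next proof follows the treatment of groups generated by elations due to Ostrom \cite{Ostrom} and Hering \cite{Hering}.

\begin{lemma}\label{m=n}
We have $m=n$.
\end{lemma}

\begin{proof}
Assume that $m<n$. Then $C_Q(A)>A$, so there is $q\in P\setminus A$ centralizing $A$. Choose $q'\in Q_X\setminus B$ in the same way. Identify $\wh B$ with $\wh A$ by means of $q$ and write $\wh E$ additively. Then $q$ and $q'$ act as $(a,b)\mapsto(a+b,b)$ and $(a,b)\mapsto(a,b+a\theta)$ for some automorphism $\theta$ of $\wh A$. So $L=\langle q,q'\rangle$ acts through $\SL_2(R)$, where $R$ is the finite commutative ring generated by $\theta$.

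The $L$-conjugates of $\wh A$ and $\wh B$ are described by unimodular rows over $R$. By \eqref{spread}, the rows of two distinct conjugates form an invertible matrix. Let $\mathfrak m$ be any maximal ideal of $R$. It follows that $g\in L$ is scalar modulo $\mathfrak m$ if and only if $g$ normalizes $\wh A$, $\wh B$ and $\wh B^q$, and this condition does not depend on $\mathfrak m$. By Dickson's Theorem \cite[Theorem 2.8.4]{Gorenstein} some $g\in L$ maps to an involution of $\PSL_2(R/\mathfrak m)$. It then does so for every $\mathfrak m$, and so $g^2\equiv-1$ modulo every $\mathfrak m$. Hence the $2$-part $t$ of $g^2$ inverts $\wh E$.

Now $t$ centralizes $D$ and normalizes $A$ and $B$. By weak closure it normalizes $Z$ and $X$, and so inverts them. As $t^2$ centralizes $X$ and $C_Q(X)$, we have $t^2=1$. Since $t$ negates the form on $V$, its eigenspaces $V^+$ and $V^-$ are totally isotropic of dimension $n$. Also $\wt A\cap V^+=\wt D$.

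We claim that $c=(x-1)^2=1+x+x^{-1}$ is zero on $V$. This map is self-adjoint and commutes with $t$, so if $V^+c=0$, then $V^-c\le V^-\cap(V^+)^\perp=0$. Suppose then that $V^+c\ne0$. By Lemma~\ref{pair}(ii) there is $d\in D^\#$ with $\wt d\in Vc$. So the pair is untwisted, and we can take $\wt q_d\in[V,X]=\wt A^\perp$. Then \eqref{phi} gives $\varphi(d^{-1})=-\varphi(d)$. On the other hand, conjugating $xdz^{\varphi(d)}$ by $t$ and inverting gives $\varphi(d^{-1})=\varphi(d)$. So $\varphi(d)=0$, a contradiction. This proves the claim.

Hence $\dim C_V(X)\ge n>m$. So the pair is twisted, $m=n-1$ and $\wt A<C_V(X)=[V,X]$. By Lemma~\ref{pair}(iii), $D=1$. The same reasoning for $(X,Z)$ shows that $zB\subseteq z^{Q_X}$. Since $|B|\ge9$ and $\dim\wt A^\perp/\wt A=2$, some $b\in B^\#$ centralizes $\wt A^\perp/\wt A$. As $\wt A\le V^-\le\wt A^\perp$, $b$ normalizes the preimage $Q^-$ of $V^-$. But $t$ inverts both $Q^-$ and $b$, so $b$ centralizes $Q^-$. Thus $\langle zb\rangle\in\Omega$ centralizes a subgroup of $Q$ of order $3^{n+1}$, contrary to the definition of $m$.
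\end{proof}

\begin{proposition}\label{exists}
There is a close pair.
\end{proposition}

\begin{proof}
We continue to assume the contrary. By Lemma~\ref{m=n}, $[V,B]\le\wt A^\perp=\wt A$ and so $P=C_Q(D)$. Write $|P:A|=3^k$. Then $k\ge1$ by Lemma~\ref{close}, $|\wh A|=3^{k+1}$, and $|\Gamma|=1+3^kj$ for some $j\ge1$. In the same way, for each $Y\in\Gamma$ the group $C_{Q_Y}(D)$ normalizes $E$ and fixes only $Y$ in $\Gamma$. Hence $N_G(E)\cap C_G(D)$ is transitive on $\Gamma$.

Let $q\in P\setminus A$. Then $|C_{\wh E}(q)|=|\wh A|$ and $q$ does not centralize $\wh A$. So $q$ fixes some $e\in\wh E\setminus\wh A$. By \eqref{spread}, $e$ lies in no $\wh A_Y$, and the groups $\wh A_Y$ with $Y\ne Z$ meet the coset $e\wh A$ in distinct elements. Thus $3^kj<3^{k+1}$ and $j\le2$.

Let $W\le\wh E$ be generated by the images of the members of $\Gamma$. Since $P$ centralizes $\wh E/\wh A$, we have $|W\cap\wh B|\le|W\wh A/\wh A|\le3^j$. By symmetry $|W\cap\wh A|\le3^j$. The $3^k$ elements of $x^P$ have distinct images in $\wh x(W\cap\wh A)$, and so $k\le j$. If $j=2$, then $(|\Gamma|,|\wh E|)$ is $(7,3^4)$ or $(19,3^6)$. This contradicts transitivity, as $7\nmid|\GL_4(3)|$ and $19\nmid|\GL_6(3)|$.

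Therefore $j=k=1$, the action on $\Gamma=\{Z,X,X^q,X^{q^2}\}$ is $2$-transitive, and $W\cap\wh A=\wh Z$. So $[x,q]\in DZ$ commutes with $q$, and $X^{q^2}\le XX^q$. By $2$-transitivity $XZ$ also contains a third member of $\Gamma$. Hence $P\le N$. But then the pair is twisted and $[V,X]\le\wt P^\perp=\wt D$, contrary to Lemma~\ref{pair}(iii).
\end{proof}

\section{The structure of $H/Q$}

Let $(Z,X)$ be a close pair and put $U=\wt D=[V,X]$. Let $\mathcal P$ be the subgroup of $\Sp(V)$ which centralizes $U$ and $U^\perp/U$. By Lemma~\ref{J}(v), $\ov B$ is a subgroup of $\mathcal P$ of order $3^{1+2(n-\delta)}$. As $O_3(\ov H)=1$, the conjugates of $\ov X$ do not all commute with $\ov X$. So some $H$-conjugate $U'$ of $U$ is not perpendicular to $U$.

\begin{lemma}\label{Sp}
If $\delta=1$, then $\ov H=\Sp(V)$.
\end{lemma}

\begin{proof}
Comparing orders gives $\ov B=\mathcal P$. So $\ov H$ contains the unipotent radicals of the stabilizers of $U$ and $U'$, and these generate $\Sp(V)$.
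\end{proof}

For the rest of this section assume that $\delta=2$ and $n\ge3$. A \emph{centre} is a subspace $[V,Y]$ with $(Z,Y)$ close of type $2$. Let $U^*$ be a totally isotropic complement to $U^\perp$ and $V_0=(U+U^*)^\perp$. An element $b\in\mathcal P$ is determined by the projections $w_b(e)$ of $eb$ to $V_0$ and the values $\beta_b(e,f)=(eb,f)$, for $e,f\in U^*$. The elements with $w_b=0$ are central in $\mathcal P$ and include all commutators. Direct calculation gives
\begin{align}
\beta_b(e,f)-\beta_b(f,e)&=-(w_b(e),w_b(f)),\label{skew}\\
\beta_{[b,c]}(e,f)&=-(w_b(e),w_c(f))-(w_b(f),w_c(e)).\label{comm}
\end{align}

\begin{lemma}\label{centres}
The following hold.
\begin{enumerate}
\item The centre $U$ determines $\ov X$ and $\ov B$.
\item If $U_1$ is a centre, then $\dim(U\cap U_1^\perp)\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{J}(iv), $\ov X$ determines $\ov B$. Suppose that the close pair $(Z,X_1)$ has centre $U$, and let $B_1=C_{Q_{X_1}}(Z)$. As $\ov X\,\ov X_1\le Z(\mathcal P)$, the groups $\ov B$ and $\ov B_1$ normalize each other. By Lemma~\ref{J}(v), $[\ov B,\ov B_1]\le\ov X\cap\ov X_1$, and by the same lemma and \eqref{comm} this commutator is non-trivial. So (i) holds.

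Suppose that (ii) fails for $U_1=[V,X_1]$. Then $[U_1,X]=\langle d\rangle$ and $[U,X_1]=\langle d_1\rangle$ have dimension $1$. By Lemma~\ref{J}(i), $d\notin U_1^\perp$ and $d_1\notin U^\perp$. So $K=\langle\ov X,\ov X_1\rangle$ induces $\SL_2(3)$ on $\langle d,d_1\rangle$. It centralizes $U\cap U_1^\perp$, $(U+U_1)/\langle d,d_1\rangle$ and $V/(U+U_1)$. Hence $K$ contains an involution $r$ with $[V,r]=\langle d,d_1\rangle$. This involution normalizes $U$, has eigenvalues $1$ and $-1$ on $U$ and on $V/U^\perp$, and centralizes $U^\perp/U$. By (i), $r$ normalizes $\ov B$. Applying Lemma~\ref{J}(v) to eigenvectors of both signs, we find that $r$ both centralizes and inverts $\ov B/\ov X\ne1$, which is absurd.
\end{proof}

\begin{proposition}\label{SU}
If $\delta=2$ and $n\ge3$, then $\SU_n(3)\le\ov H\le\GU_n(3).2$, and $\ov X$ is a group of unitary transvections.
\end{proposition}

\begin{proof}
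By Lemma~\ref{centres}(ii) we may take $U^*=U'$. By Lemma~\ref{J}(i) there is a basis $e_1,e_2$ of $U'$ in which $\beta_x$ is the identity matrix. Using Lemma~\ref{J}(v), define $T\in\GL(V_0)$ by $w_b(e_1)T=w_b(e_2)$ for $b\in\ov B$. Since $\ov B'\le\ov X$, \eqref{comm} gives $(vT,v'T)=(v,v')$ and $(v,v'T)=-(vT,v')$. Thus $T\in\Sp(V_0)$ and $T^2=-1$. Let $\iota\in\Sp(V)$ normalize $U$, act as $T$ on $V_0$, and map $e_1$ to $e_2$ and $e_2$ to $-e_1$. Then $\iota^2=-1$. So $V$ is a unitary space over $\GF(3)[\iota]=\GF(9)$, and the centralizer of $\iota$ in $\Sp(V)$ is $\GU_n(3)$.

Let $b\in\ov B$ and suppose that $v=w_b(e_1)$ satisfies $(v,vT)\ne0$. Let $(\beta_{ij})$ be the matrix of $\beta_b$. By \eqref{skew}, $\beta_{12}\ne\beta_{21}$. The pairing between the centres $U'bx^i$ and $U'$ has matrix $(\beta_{ij})+iI$. So by Lemma~\ref{centres}(ii), $(\beta_{ij})$ has no eigenvalue in $\GF(3)$. This means that $(\beta_{11}-\beta_{22})^2+\beta_{12}\beta_{21}=-1$, which forces $\beta_{11}=\beta_{22}$ and $\beta_{12}=-\beta_{21}$. Hence $b$ commutes with $\iota$. Such elements $b$ generate $\ov B$, because the quadratic form $(v,vT)$ is non-degenerate. So $\ov B\le\GU_n(3)$, and by its order $\ov B$ is the unipotent radical of the stabilizer of the isotropic point $U$. In particular, every isotropic point not perpendicular to $U$ has the form $U'b$ and is a centre.

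We claim that every centre $U_1$ is $\iota$-invariant. Suppose not, and choose $v\in U_1\setminus U$, non-isotropic if possible. This is possible when $n=3$, since otherwise $U_1+U_1\iota$ would be totally isotropic of dimension $2$ over $\GF(9)$. Therefore $W=\langle v,v\iota\rangle^\perp$ is spanned by its isotropic points. A line through two isotropic points contains at least four, so the isotropic points of $W$ are not covered by the proper subspaces $W\cap U^\perp$ and $(U_1+U_1\iota)^\perp$. An isotropic point $U_2\le W$ outside both is a centre with $U_1\cap U_2^\perp=\langle v\rangle$, contrary to Lemma~\ref{centres}(ii). This proves the claim.

Let $g\in\ov H$. Then $\alpha=\iota^g$ fixes every centre, so $U'b^\alpha=U'b$ for $b\in\ov B$. As $\mathcal P$ acts regularly on the totally isotropic complements to $U^\perp$, $\alpha$ centralizes $\ov B$. So $\alpha$ acts on $U'$ as an element of order $4$ of the isometry group $\Dih(8)$ of $\beta_x$. Hence $\alpha$ agrees with one of $\iota^{\pm1}$ on $U'$, then on every $U'b$, and so on $V$. Thus $\ov H$ normalizes $\langle\iota\rangle$. Finally, $\ov B$ and its conjugate with centre $U'$ generate $\SU_n(3)$.
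\end{proof}

\section{The exceptional groups}

In this section $n=2$ and $(Z,X)$ is close of type $2$. So $A=DZ$, and $O_{3'}(G)=1$ by Lemma~\ref{signal}. Put $M=N_G(Z)$ and $\ov K=\langle\ov X^M\rangle$. The subgroup $\Omega_4^-(3)$ in Lemma~\ref{J}(ii) provides an element $h\in M$ which inverts $Z$ and $X$ and acts irreducibly on $D$.

\begin{lemma}\label{subgroups}
The group $Q$ has exponent $3$, and one of the following holds.
\begin{enumerate}
\item $\ov K=\SU_2(3)$ and $\ov H\le\GU_2(3).2$;
\item $O_2(\ov K)\cong\Q_8\times\Q_8$;
\item $\ov H=\ov K$ has shape $2^{1+4}_-.\Alt(5)$; or
\item $\ov K$ is irreducible on $V$ and is $\SL_2(5)$, $\SL_2(9)$ or $\Sp_4(3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero $M$-submodule $W$ of $V$ meets $C_V(X)=\wt D$ and so contains $\wt D$. If $W\ne V$, the same applies to $W^\perp$. Then $W=\wt D$ and $\ov X\le O_3(\ov H)$, which is false. So $M$ is irreducible on $V$ and $Q$ has exponent $3$.

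Suppose that $\ov K$ is reducible. By Clifford's Theorem $V$ is a sum of two irreducible submodules of dimension $2$, and $\ov K$ induces $\SL_2(3)$ on each. Such a submodule $W$ is non-degenerate by Lemma~\ref{J}(i). Hence $\ov K$ is a subdirect product in $\Sp(W)\times\Sp(W^\perp)$. As $\ov K$ is generated by elements of order $3$, either (ii) holds or $\ov K\cong\SL_2(3)$. In the latter case $V=W\otimes W_0$ for an orthogonal plane $W_0$, which is anisotropic by Lemma~\ref{J}(i). Then $C_{\Sp(V)}(\ov K)\cong\Dih(8)$, $\ov H$ normalizes its cyclic subgroup of order $4$, and (i) holds.

Suppose that $\ov K$ is irreducible and proper in $\Sp_4(3)$. From the maximal subgroups \cite[page 26]{Atlas}, and as $O^2(\SL_2(3)\wr2)$ is reducible, $\ov K$ lies in $\SL_2(9)$ or in $2^{1+4}_-.\Alt(5)$. In the first case $\ov K$ is $\SL_2(5)$ or $\SL_2(9)$. In the second, $\ov K$ covers $\Alt(5)$, because $2^{1+4}_-.\Alt(4)\le\SL_2(3)\wr2$. So $\ov K\cong\SL_2(5)$ or (iii) holds.
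\end{proof}

\begin{lemma}\label{three}
In cases {\rm(ii)} and {\rm(iii)} of Lemma~\ref{subgroups}, $F^*(G)$ is $\PSU_6(2)$ and $\Co_2$ respectively. If $\ov K\cong\SL_2(5)$, then $F^*(G)\cong\McL$.
\end{lemma}

\begin{proof}
The first statement is Theorem~\ref{known}(i) and (ii). If $\ov K\cong\SL_2(5)$, then $O^{3'}(M)/Q=\ov K$ by Schur's Lemma. So $QX\in\Syl_3(G)$. Since $A$ is maximal abelian in $Q$, $C_G(J)$ is a $3$-group, and hence $C_G(J)=J$. Now Lemma~\ref{J}(ii) and Theorem~\ref{known}(iii) apply.
\end{proof}

\begin{proposition}\label{Conway}
If $\ov K=\SL_2(9)$, then $G\cong\Co_3$. If $\ov K=\Sp_4(3)$, then $G\cong\Co_1$.
\end{proposition}

\begin{proof}
Put $E=C_G(A)$. Then $E\cap Q=A$ and $E/A\cong C_{\ov H}(\wt A)$. We regard $E/A$ as a space of symmetric bilinear forms on $V/\wt A$, and $J/A$ is an anisotropic point by Lemma~\ref{J}(i). For $\Sp_4(3)$ this is the space of all forms, and its three anisotropic points are conjugate in $N_H(A)$ and span it. In both cases $\ov X$ lies in a subgroup $\SL_2(9)$ of $\ov K$. Let $E_0/A$ correspond to the Sylow $3$-subgroup of this $\SL_2(9)$ containing $\ov X$, and let $\lambda\in H$ have order $8$ and map into its normalizer in $\SL_2(9)$. Then $E_0/A$ has two anisotropic and two hyperbolic points, and $\lambda$ exchanges the two of each kind. If $\ov K=\SL_2(9)$, then $E=E_0$.

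As $E/A$ is abelian, $E$ normalizes $J$, and so $E=C_G(J)$ by Lemma~\ref{J}(iii). Since $E$ is generated by $N_H(A)$-conjugates of $J$, it is elementary abelian and $C_G(E)=E$. It is not strongly closed, because $H$ does not normalize $E\cap Q$.

Let $N_0=N_G(E)\cap N_G(E_0)$. We have $[E,Q_X]\le E\cap Q_X=DX$, so $N_0$ contains $Q$, $Q_X$ and $\lambda$. The orbit $Z^{N_0}$ contains the $19$ members of $\Omega$ in $J$ and $J^\lambda$. Its other members lie over the hyperbolic points of $E_0/A$. Over each such point there are three $Q$-orbits of subgroups of order $3$, all of length $9$. So $|Z^{N_0}|\in\{19,37,55,73\}$, and only $55$ divides $|\GL_5(3)|$.

The group induced by $N_0$ on $E_0$ lies in $\GL_5(3)=2\times\SL_5(3)$. Its projection to $\SL_5(3)$ is a proper subgroup of order divisible by $99$, and so is $\M_{11}$ by \cite{DW}. The determinants of $\lambda$ on $Z$, $A/Z$ and $E_0/A$ are $1$, $-1$ and $1$. Hence $N_0$ induces $2\times\M_{11}$ on $E_0$. If $\ov K=\SL_2(9)$, then Theorem~\ref{known}(iv) gives $G\cong\Co_3$.

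Now let $\ov K=\Sp_4(3)$. Since $h$ inverts $Z$, $M/Q=\GSp_4(3)$. So $N_M(E)/E=N_M(A)/E$ has order $864$ and contains the scalar $-1$. Let $\gamma=|Z^{N_G(E)}|$. Then $55$ divides $\gamma$, $55<\gamma\le364$, and $\gamma\equiv1\pmod3$ by the action of $Q$. Thus $\gamma=220$ and
$$|N_G(E)/E|=220\cdot864=12\,|2\times\M_{11}|.$$
So $E_0$ has at most $12$ conjugates under $N_G(E)$, and it has more than one. An element of order $11$ in $N_0$ is irreducible on $E_0$, and so fixes no other hyperplane of $E$. Hence there are $12$ conjugates, $N_0/E\cong2\times\M_{11}$, and $\M_{11}$ acts naturally on the eleven conjugates other than $E_0$. Therefore $N_G(E)/E$ modulo $\langle-1\rangle$ is sharply $5$-transitive of degree $12$, and is $\M_{12}$ by Jordan's Theorem. The extension does not split, as $\M_{12}$ has no faithful $6$-dimensional module over $\GF(3)$ \cite{MOAT}. Theorem~\ref{known}(iv) gives $G\cong\Co_1$.
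\end{proof}

\begin{proof}[Proof of Theorem~\ref{Local}]
There is a close pair by Proposition~\ref{exists}. Now apply Lemma~\ref{Sp}, Proposition~\ref{SU} and the results of this section.
\end{proof}

\section{The structure of the centralizer of an involution}

In this section we assume that Theorem~\ref{Main}(ii) does not hold, and that centralizers of involutions and of non-trivial $3$-subgroups have known composition factors. By Sections~5 and~6, all close pairs have the same type $\delta$, and $O^{3'}(\ov H)$ is $\Sp_{2n}(3)$ if $\delta=1$ and $\SU_n(3)$ if $\delta=2$. For every close pair $(Z,X)$, $\ov X$ is a group of transvections over $\GF(3^\delta)$. Since $\ov H$ fixes no hyperplane of $V$, $Q$ has exponent $3$.

\begin{lemma}\label{t}
There is an involution $t\in H$ which inverts $V$, and a close pair $(Z,X)$ with $[X,t]=1$.
\end{lemma}

\begin{proof}
Take a close pair $(Z,X)$. Together with an opposite transvection group, $\ov X$ generates $\SL_2(3)$. Let $\tau\in H$ be an involution mapping into its centre. By Lemma~\ref{J}(iv), $\tau$ permutes $X^Q$, and so we may suppose that $\tau$ centralizes $X$. Now $\tau$ inverts $D$ and $V/\wt A$ and centralizes $\wt A/\wt D$. By Lemma~\ref{J}(v), $\tau$ inverts $B/DX$. As $Q_X/B$ is dual to $D$, $\tau$ inverts $V_X$. The reversed pair is therefore conjugate to one as required.
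\end{proof}

We fix such $t$ and $X$ and put $C=C_G(t)$. Then $H=QC_H(t)$ and $C_H(t)/Z\cong\ov H$. As $t$ inverts $D$ and centralizes $B/D$, we have $B=D\times C_B(t)$ and $\dim[V_X,t]=2\delta$. If $n>\delta$, then $C_B(t)$ is extraspecial with centre $X$, and so $X$ lies in the quasisimple group $L=C_H(t)^{(\infty)}$.

\begin{lemma}\label{allclose}
Every pair is close. If $n>\delta$, then $Z$ is weakly closed in $C_H(t)$ with respect to $C$.
\end{lemma}

\begin{proof}
Let $(Z,Y)$ be a pair, with $Y=\langle y\rangle$ and associated groups $A_1$, $B_1$, $D_1$ and $N_1$.

Suppose that $n>\delta$, $Y\le C$ and $t$ inverts $V_Y$. Then $t$ centralizes $A_1/D_1$ and inverts $A_1/Z$, so $\wt A_1=\wt D_1$. By Lemma~\ref{pair}, $\dim C_V(Y)\le2$. If the pair is twisted, then Lemma~\ref{pair}(ii) and (iii) give $[V,Y,Y]=0$. But then $0\ne\wt D_1\le C_V(Y)=[V,Y]$, a contradiction. So $C_V(Y)=\wt D_1\le[V,Y]$, and $y$ has two Jordan blocks, both of size $2$ or both of size $3$. In the first case the pair is close and $n=\delta=2$. In the second, $\wt q_e\in[V,Y]=\wt D_1^\perp$ for $e\in D_1$, so $\varphi$ is linear by \eqref{phi} and has a non-trivial zero. Both are impossible.

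Thus, for $n>\delta$, $t$ inverts $V_Y$ for no pair $(Z,Y)$ with $Y\le C$. This gives the second statement. It follows that $Z$ is central in every $3$-subgroup of $C$ containing it.

Next suppose that $(Z,Y)$ is untwisted. If $n=\delta=2$, then $\ov Y$ is conjugate to $\ov X$ by Sylow's Theorem, and $(Z,Y)$ is close by Lemma~\ref{J}(iv). Let $n>\delta$ and write $y=y_0a$ with $y_0\in C_H(t)$ and $a\in Q$. Commutation with $y_0$ is a $\langle t\rangle$-homomorphism from $\wt N_1$ to $Z$, and so is trivial. Hence $a$ centralizes $N_1$, $\wt a\in[V,Y]$, and $y$ is $Q$-conjugate to an element of $y_0Z$. We may therefore assume that $Y\le C$. Then $C_{Q_Y}(t)$ is extraspecial and is centralized by $Z$. So $B_1$ is non-abelian and the pair is close.

We now know that the group generated by a pair contains exactly two members of $\Omega$ if the pair is untwisted, and four if it is twisted. Suppose that $(Z,Y)$ is twisted. If $a\in A_1\setminus Z$ and $\wt a\in[V,Y]$, then $Y\langle a\rangle$ contains exactly three members of $\Omega$ by Lemma~\ref{pair}(iii). Hence $\wt A_1\cap[V,Y]=0$, and $\wt A_1$ is a complement to the radical of $C_V(Y)$. As $\dim C_V(Y)\ge2$, $A_1$ is non-abelian, contrary to Lemma~\ref{close}.
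\end{proof}

\begin{lemma}\label{u}
Let $u\in XZ\setminus(X\cup Z)$ and $g\in C_G(u)$. If $Y,Y'\in\Omega\cap J$ and $[Y^g,Y']=1$, then $g\in N_G(J)$.
\end{lemma}

\begin{proof}
Consider a conjugate $J_1$ of $J$ containing $Y'$ and $u$. By Lemma~\ref{J}(iv), $J_1$ is determined by the transvection group which it induces on $V_{Y'}$. This group is generated by the image of $u$ if $u\notin Q_{Y'}$, and its centre contains $uY'$ otherwise. Hence $J_1=J$. We also see that $\dim[V_{Y'},u]\le\delta$. Both observations apply to every member of $\Omega\cap J$. So it suffices to show that $Y_1=Y^g$ lies in $J$.

Suppose not. As $Y_1$ centralizes $Y'$ and $u$, it normalizes $J$. By Lemma~\ref{allclose}, $Y_1$ and $J$ induce commuting transvection groups on $V_{Y'}$, and $Y_1$ centralizes $J\cap Q_{Y'}$. By Lemma~\ref{J}(iii), $Y_1$ centralizes $J$. So $X$ and $Z$ induce transvection groups on $V_{Y_1}$. These are distinct, for otherwise Lemma~\ref{J}(ii) and (iv) would give $Y_1\le J$. Hence $\dim[V_{Y_1},u]=2\delta$, whereas $\dim[V_{Y_1},u]=\dim[V_Y,u]\le\delta$.
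\end{proof}

\begin{lemma}\label{core}
If $w\in C_B(t)$ and $P\le J\langle w\rangle$, then $O_{3'}(C_G(P))=1$. In particular, $O_{3'}(G)=1$ and $F^*(G)$ is simple.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{signal}, with $F=J$ if $\delta=2$. Let $\delta=1$. Then $C_H(t)=Z\times L$, since $\Sp_{2n}(3)$ has trivial Schur multiplier. Choose a totally isotropic $2$-space $W$ containing $\wt D+[V,w]$, and identify it with the subgroup of its preimage in $Q$ which is inverted by $t$. Then $F=Z\times W\times C_L(W)\cap O_3(N_L(W))$, where the last factor $C_L(W)\cap O_3(N_L(W))$ is replaced by its subgroup $\{l\in L\mid[V,l]\le W\}$, is elementary abelian of order $3^6$ and contains $J\langle w\rangle$. The $L$-conjugates of $x$ in $F$ are transvections $x_v$ along the non-zero vectors $v\in W$, and, with $x_0=1$, the map $v\mapsto x_v$ is quadratic. By Lemma~\ref{J} there is a sign $\varepsilon$ such that $x_vv^\mu z^{\varepsilon\mu^2}$ generates a member of $\Omega$ for every non-zero $(v,\mu)\in W\oplus\GF(3)$. A linear form on $F$ thus gives a quadratic form in three variables, and this has a non-trivial zero. So every hyperplane of $F$ contains a member of $\Omega$. The last statement follows with $P=1$ and Lemma~\ref{Lie}.
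\end{proof}

Set $O=O_{3'}(C)$ and $C^*=C/O$.

\begin{proposition}\label{generic}
If $n>\delta$, then $t\in\langle Z^C\rangle\cong\SL_2(3)$.
\end{proposition}

\begin{proof}
We first show that $X$ centralizes $O$. Choose an elementary abelian group $E$ of order $27$ with $XZ<E\le ZC_B(t)$, and let $P$ be a hyperplane of $E$ containing neither $X$ nor $Z$. Then $P=\langle u,w\rangle$ with $u$ as in Lemma~\ref{u} and $w\in C_B(t)\setminus X$. Suppose that $g\in C_G(P)$ and $[z^g,z]=1$. By Lemma~\ref{u}, $g$ normalizes $J$. As $w\in(Q_X\cap Q_{X^g})\setminus J$, we have $X^g=X$. Then $g$ normalizes $X\langle u\rangle=XZ$ and $Z$, and so centralizes $z$. Lemmas~\ref{Kfacts}(iv) and~\ref{core} now give $C_G(P)\le H$. It follows that $O=\langle C_O(X),C_O(Z)\rangle$. Finally, $C_O(Z)$ is a normal $3'$-subgroup of $C_H(t)$, and so is centralized by $L\ge X$. Hence $[O,X]=1$.

Let $K$ be the normal closure of $Z$ in $C_C(X)$. As $[V_X,t]$ has dimension $2\delta$ and contains $[V_X,Z]$, we have $KQ_X/Q_X\cong\SL_2(3)$, with central involution $tQ_X$. In particular $K$ is soluble.

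By Lemma~\ref{allclose}, $Z^*$ is strongly closed in $C^*$. So it centralizes $O_3(C^*)$ and normalizes each component $I$ of $C^*$. Suppose that $[I,Z^*]\ne1$. By Lemma~\ref{Kfacts}(i), $Z^*$ induces inner automorphisms on $I$, and by strong closure and Lemma~\ref{Kfacts}(iv), $Z^*\le I$. So $L$ normalizes $I$ and, being perfect, induces inner automorphisms which centralize $Z^*$. None of the centralizers allowed by Lemma~\ref{Kfacts}(i) involves $L/Z(L)$. Hence $L$, and so $X$, centralizes $I$. But then $I=[I,Z^*]\le K^*$, a contradiction. So $Z^*$ centralizes $F^*(C^*)$, lies in $O_3(C^*)$ and is normal in $C^*$.

Therefore $\langle Z^C\rangle\le ZO\le C_C(X)$, and $Z$ is a Sylow $3$-subgroup of $\langle Z^C\rangle$. It follows that $\langle Z^C\rangle=K$ and $K\cap Q_X=1$. The involution of $K$ commutes with $t$ and lies in $tQ_X$, so it is $t$.
\end{proof}

For the rest of the section $n=\delta=2$. Then $H$ is soluble, $|G|_3=3^6$ and $C_G(J)=J$.

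\begin{lemma}\label{Cu}
If $u\in XZ\setminus(X\cup Z)$, then $C_G(u)\le N_G(J)$. In particular, $C_G(u)$ is soluble.
\end{lemma}

\begin{proof}
The group $N_{C_G(u)}(J)/J$ lies between $\Alt(4)$ and $\GO_3(3)\cong2\times\Sym(4)$, and is irreducible on $J/\langle u\rangle$. Let $T\in\Syl_3(N_{C_G(u)}(J))$. Then $T/\langle u\rangle$ has order $3^4$, and its centre has order $3$ and lies in $J/\langle u\rangle$. Some member of $\Omega\cap J$ is central in $T$. So Lemma~\ref{u} gives $N_{C_G(u)}(T_1)\le N_G(J)$ whenever $Z(T)\le T_1\le T$. Hence $T\in\Syl_3(C_G(u))$ and, by Alperin's Fusion Theorem, $J$ is strongly closed in $C_G(u)$.

Let $I$ be a minimal normal subgroup of $C_G(u)/\langle u\rangle$. By Lemma~\ref{core}, $I$ has order divisible by $3$, and so it contains $J/\langle u\rangle$. If $I$ is abelian, then $J$ is normal in $C_G(u)$ as required. Suppose that $I$ is non-abelian. If $I$ contains $T/\langle u\rangle$, then $I$ is simple, contrary to Lemma~\ref{Kfacts}(iii). So $J/\langle u\rangle\in\Syl_3(I)$, and its normalizer in $I$ induces a $2$-group on it. Such a group is reducible, so $I$ has three simple factors by Lemma~\ref{Kfacts}(ii). Each factor yields an insoluble subgroup centralizing a hyperplane of $J$, and hence a member of $\Omega$. This is impossible, as $H$ is soluble.
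\end{proof}

\begin{proposition}\label{U4}
If $n=\delta=2$, then $t$ lies in a subnormal subgroup of $C$ isomorphic to $\SL_2(3)$ or to the double cover of $\Alt(7)$.
\end{proposition}

\begin{proof}
Put $E=XZ$. Then $E\in\Syl_3(C_H(t))$ and $\Omega\cap E=\{X,Z\}$, so $E\in\Syl_3(C)$. The involution $t$ acts on $J$ as an element of $\Omega_4^-(3)$, and its centralizer there exchanges $X$ and $Z$. So $X$ and $Z$ are conjugate in $N_C(E)$. Let $R\cong\Q_8$ be the normal Sylow $2$-subgroup of the preimage of $\SU_2(3)$ in $C_H(t)$, and let $R_1\le C_C(X)$ be its conjugate. Then $t\in R=[R,X]$. By Lemma~\ref{Cu}, $[C_O(u),E]\le J\cap O=1$ for $u\in E\setminus(X\cup Z)$. Hence $O$ is a $2$-group and $O=C_O(Z)C_O(X)$. Also $[C_O(Z),X]\le R$.

If $R\not\le O$, it follows that $[O,E]=1$. If $R\le O$, then $C_O(Z)=RC_O(E)$ is a maximal $E$-invariant subgroup of $O$, and so is normal in $O$. Then $C_O(X)$ normalizes $R=[C_O(Z),X]$ and, as it centralizes $X$, it centralizes $R$. So in this case
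\begin{equation}\label{central}
O=R\circ R_1\circ C_O(E).
\end{equation}
If $E^*$ is normal in $C^*$, then $R\le O$ and $RX\cong\SL_2(3)$ is normal in $OE$, as required.

So suppose that $E^*$ is not normal. Then $C^*$ has a component $I$. By Lemma~\ref{Cu}, elements of order $3$ in $C$ have soluble centralizers. Hence $I=F^*(C^*)$ is simple. If $E^*\not\le I$, then $N_{IE^*}(E^*)$ centralizes an element of $E^*\setminus I$, and this element centralizes $I$ by Burnside's Fusion Theorem and Lemma~\ref{Kfacts}(iv). Therefore $E^*\le I$.

Assume that $R\le O$, and put $O_1=O\cap F^*(G)\ge RR_1$. Then $C$ induces an insoluble group on $O_1$, and $F^*(C_{F^*(G)}(t))=O_1$. The group $C_O(E)$ acts faithfully on $D$ as a subgroup of $\GO_2^-(3)\cong\Dih(8)$. As $2^{1+4}_+$ and $2\times2^{1+4}_+$ have soluble automorphism groups, \eqref{central} gives $O_1\cong4\circ2^{1+4}_+$ or $2^{1+6}_+$. Since $E\le F^*(G)$, this contradicts Theorem~\ref{2local}(ii).

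Hence $[O,E]=1$, and $\langle E^C\rangle$ is a covering group of $I$ with $t$ in its centre. So $I$ has a Schur multiplier of even order and elementary abelian Sylow $3$-subgroups of order $9$. It has more than one class of subgroups of order $3$, all with soluble centralizers, and $C_I(Z^*)\ge R^*$ has even order. If $I$ is of Lie type in characteristic at least $5$, then its elements of order $3$ are regular. So it has type $\mathrm A_1$ or $\mathrm A_2$, and has cyclic Sylow $3$-subgroups or a multiplier of odd order. By \cite[Section 6.1]{GLS3} the candidates which remain are $\Alt(6)$, $\Alt(7)$, $\Alt(8)$, $\PSL_3(4)$, $\M_{22}$ and $\mathrm{HS}$. The last three have one class of elements of order $3$, and the conditions on centralizers exclude $\Alt(6)$ and $\Alt(8)$. Thus $I\cong\Alt(7)$.
\end{proof}

\section{Proof of Theorems~\ref{Main} and~\ref{Odd}}

\begin{proof}[Proof of Theorem~\ref{Main}]
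Suppose that (ii) does not hold. Then $F^*(G)$ is simple by Lemma~\ref{core}. By Propositions~\ref{generic} and~\ref{U4} we may apply Theorem~\ref{2local}(i). As $3^5$ divides $|G|$, $F^*(G)$ is of Lie type in odd characteristic. Now Lemma~\ref{Lie} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Odd}]
Assume first that $O_{p'}(G)=1$. By Lemma~\ref{Lie} and the classification of the finite simple groups, we need only eliminate the sporadic groups. Since $p^5$ divides $|G|$, either $p=5$ and $F^*(G)$ is $\mathrm{Ly}$, $\mathrm{HN}$, $\mathrm F_2$ or $\mathrm F_1$, or $p=7$ and $F^*(G)$ is $\mathrm F_1$. In each case a Sylow $p$-subgroup has a normal subgroup $W$ of type $(p,p)$ whose subgroups of order $p$ are all conjugate. This is seen from the maximal $p$-local subgroups of $\mathrm{HN}$ and $\mathrm F_1$ in \cite{Atlas}, and from the inclusions $\G_2(5)\le\mathrm{Ly}$ and $\mathrm{HN}\le\mathrm F_2$. But $[W,Q]\le Z$ implies $W\le Q$, contrary to weak closure.

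In general, put $O=O_{p'}(G)$. Then $C_O(Z)\le O_{p'}(H)=1$, so $G/O$ satisfies the hypothesis and $F^*(G/O)$ is $\PSp_{2n+2}(p)$ or $\PSU_{n+2}(p)$. Hence $G$ has an elementary abelian $p$-subgroup which can be identified with the symmetric $3\times3$ matrices over $\GF(p)$ or the hermitian $2\times2$ matrices over $\GF(p^2)$, in such a way that matrices of rank $1$ generate conjugates of $Z$. Every hyperplane contains a matrix of rank $1$, because ternary quadratic forms over $\GF(p)$ are isotropic. Therefore $O=1$.
\end{proof}

\end{document}
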